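\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\TT}[1]{\vec{T}_{#1}}
\newcommand{\one}{\mathbf{1}}

\title[Transitive tournament tilings: a short proof]{A short proof of the minimum total degree threshold for $\vec{T}_4$-tilings in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeBiasio, Lo, Molla and Treglown proved that $(11/12+o(1))n$ is the minimum total degree needed to force a partition of an oriented graph on $n\in 4\mathbb N$ vertices into transitive tournaments on four vertices. We give a short, self-contained proof of their theorem, with $n^{3/4}$ in place of the $o(n)$ error term.
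\end{abstract}

\maketitle

\section{Introduction}

Given (di)graphs $F$ and $G$, an \emph{$F$-tiling} of $G$ is a family of copies of $F$ in $G$, no two of which share a vertex. It is \emph{perfect} if it covers all of $V(G)$. The model result on tilings is the theorem of Hajnal and Szemer\'edi~\cite{HS}: when $k$ divides $n$, minimum degree $(1-1/k)n$ forces a perfect $K_k$-tiling in an $n$-vertex graph.

In the directed setting a natural substitute for $K_k$ is $\TT{k}$, the transitive tournament on $k$ vertices. For general digraphs, Czygrinow, DeBiasio, Kierstead and Molla~\cite{CDKM} found the exact analog of the Hajnal--Szemer\'edi theorem; see~\cite{CDKWY} for recent developments. We are concerned with \emph{oriented graphs}, in which two vertices are joined by at most one edge. The \emph{minimum total degree} $\delta(G)$ of an oriented graph $G$ is the minimum degree of its underlying graph.

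Yuster~\cite{Yuster} showed that the threshold for a perfect $\TT{3}$-tiling in an oriented graph is $5n/6$. The upper bound follows from the Hajnal--Szemer\'edi theorem, because every tournament on six vertices has such a tiling. For $\TT{4}$ the same reasoning gives only $15n/16$. The correct asymptotic threshold was found by DeBiasio, Lo, Molla and Treglown~\cite[Theorem~1.1]{DLMT}, who proved the following with $\varepsilon n$ in place of $n^{3/4}$, for any fixed $\varepsilon>0$ and $n_0=n_0(\varepsilon)$.

\begin{theorem}\label{thm:main}
There exists $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices, with $4\mid n$ and
\[
\delta(G)\ge \frac{11n}{12}+n^{3/4},
\]
has a perfect $\TT{4}$-tiling. On the other hand, whenever $4\mid n$, some $n$-vertex oriented graph with minimum total degree $\lceil 11n/12\rceil-1$ has no perfect $\TT{4}$-tiling.
\end{theorem}

Since $n^{3/4}\le\varepsilon n$ for large $n$, Theorem~\ref{thm:main} contains their result. The only earlier proof we know of is the one in~\cite{DLMT}. It obtains a nearly perfect tiling from linear programming duality, the Hajnal--Szemer\'edi theorem and the regularity lemma. It then completes the tiling with an absorbing lemma of Lo and Markstr\"om~\cite{LM}, whose hypothesis is verified by a long analysis of the orientations on $13$ vertices~\cite[Lemma~5.2]{DLMT}.

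We keep the division into a nearly perfect tiling and an absorbing step, but need none of these tools. The main new ingredient is Lemma~\ref{lem:constant}: if the vertices of a $12$-vertex tournament are labeled by elements of an abelian group so that all copies of $\TT{4}$ have the same sum, then all labels are equal. This has a short proof by induction, and it replaces the analysis of orientations. The nearly perfect tiling is found by removing one copy of $\TT{4}$ at a time, chosen so that the degree condition survives. Every statement we use is proved below, and borrowed ideas are credited where they occur.

Section~\ref{sec:basic} contains two simple facts and the extremal example. In Section~\ref{sec:near} we find nearly perfect tilings, and in Section~\ref{sec:abs} we build absorbers. These are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}. We close with two questions.

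\section{Transitive subtournaments and the lower bound}\label{sec:basic}

We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhoods of $v$, and call the vertices of $N(v):=N^+(v)\cup N^-(v)$ its \emph{neighbors}. Note that $v\notin N(v)$. We identify a copy of $\TT{k}$ with its vertex set, and \emph{tiling} always means $\TT{4}$-tiling. For a function $w$ on the vertices and a vertex set $S$, put $w(S):=\sum_{v\in S}w(v)$.

A vertex $v$ extends every copy of $\TT{k-1}$ inside $N^+(v)$ or inside $N^-(v)$ to a copy of $\TT{k}$. In a tournament on $2^{k-1}$ vertices one of these two sets has size at least $2^{k-2}$, so induction gives the following classical fact (see~\cite{EM}).

\begin{fact}\label{fact:ramsey}
In a tournament on at least $2^{k-1}$ vertices, every vertex lies in a copy of~$\TT{k}$.
\end{fact}

The second fact is a union bound.

\begin{fact}\label{fact:common}
If $G$ has $n$ vertices and $\delta(G)\ge 11n/12$, then any $j$ vertices of $G$ have at least $n-jn/12$ common neighbors.
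\end{fact}

The lower bound comes from the construction in~\cite[Example~3.4]{DLMT}.

\begin{example}\label{ex:lower}
Whenever $4\mid n$, there is an oriented graph $G$ on $n$ vertices with $\delta(G)=\lceil 11n/12\rceil-1$ and no perfect tiling.
\end{example}

\begin{proof}
Let $P$ be the tournament on $\mathbb Z_7$ in which $i\to j$ when $j-i\in\{1,2,4\}$. Every out-neighborhood in $P$ is a cyclic triangle, so $P$ has no $\TT{4}$. Take a set $V_0$ of $n/2-1$ vertices, and divide $n/2+1$ further vertices as evenly as possible into (possibly empty) sets $V_1,\dots,V_6$. Add all edges from $V_i$ to $V_j$ whenever $i\to j$ in $P$, and place any tournament on~$V_0$.

The largest of $V_1,\dots,V_6$ has size $\lfloor n/12\rfloor+1$, so $\delta(G)=n-\lfloor n/12\rfloor-1=\lceil 11n/12\rceil-1$. A copy of $\TT{4}$ cannot lie in four different sets $V_i$, so it has at least two vertices in $V_0$. As $|V_0|<n/2$, there is no perfect tiling.
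\end{proof}

\section{Vertex weights and nearly perfect tilings}\label{sec:near}

\subsection{Light copies of $\TT{4}$}

We first show that, however the vertices are weighted, some copy of $\TT{4}$ has at most average weight. For $k=4$ the next lemma is the dual form of the fractional tiling result~\cite[Proposition~5.1]{DLMT}, and our proof is a shortened version of the one given there.

\begin{lemma}\label{lem:weights}
Let $k\in\{3,4\}$, let $T$ be a tournament on $k(k-1)$ vertices, and let $w:V(T)\to\mathbb R$. If every copy of $\TT{k}$ in $T$ has weight at least $\mu$, then $w(V(T))\ge (k-1)\mu$.
\end{lemma}

\begin{proof}
Subtracting $c$ from every weight and $kc$ from $\mu$ does not affect the statement. So assume that $w\ge 0$ and that $w(v)=0$ for some vertex $v$. Let $A:=N^-(v)$ and $B:=N^+(v)$. Reversing all edges if necessary, assume $|B|\ge|A|$. Every copy of $\TT{k-1}$ inside $A$ or inside $B$ has weight at least $\mu$.

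If $k=3$, then $|A|+|B|=5$, so there are two disjoint pairs, each inside $A$ or inside $B$. Their total weight is at least $2\mu$.

Now let $k=4$, so $|A|+|B|=11$ and $|B|\ge 6$. By the case $k=3$, any six vertices of $B$ have total weight at least $2\mu$. It therefore suffices to find a copy of $\TT{4}$ that misses six vertices of $B$. If $|A|\ge4$, take $v$ and a $\TT{3}$ in $A$. If $|B|\ge9$, take $v$ and a $\TT{3}$ in $B$. Otherwise $|A|=3$ and $|B|=8$. If some $a\in A$ has two out-neighbors in $B$, take them together with $a$ and $v$. If not, at least five vertices of $B$ send edges to all of $A$; take two of them and two vertices of $A$.
\end{proof}

A standard greedy choice of a light clique transfers this to oriented graphs.

\begin{corollary}\label{cor:light}
Let $G$ be an oriented graph on $n$ vertices with $\delta(G)\ge 11n/12$, and let $w:V(G)\to\mathbb R$. Then $G$ contains a copy $F$ of $\TT{4}$ with $w(F)\le 4w(V(G))/n$.
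\end{corollary}

\begin{proof}
For $i=1,\dots,12$, let $v_i$ be a lightest common neighbor of $v_1,\dots,v_{i-1}$ (so $v_1$ is a lightest vertex of $G$). By Fact~\ref{fact:common}, at most $(i-1)n/12$ vertices are unavailable at step $i$. Thus, if $u_0,\dots,u_{n-1}$ lists the vertices in nondecreasing order of weight, then $w(v_i)\le w(u_{\lfloor t\rfloor})$ for every real $t\in[(i-1)n/12,\,in/12)$. Integrating over $t\in[0,n)$ gives
\[
\frac n{12}\sum_{i=1}^{12}w(v_i)\le w(V(G)).
\]
By Lemma~\ref{lem:weights}, a lightest copy of $\TT{4}$ in the tournament on $v_1,\dots,v_{12}$ has weight at most $\frac13\sum_i w(v_i)\le 4w(V(G))/n$.
\end{proof}

\subsection{Greedy tiling}

We now remove light copies one at a time, where a vertex is heavy if it has neighbors whose degree is close to falling below the threshold. Exponential weights of this kind are a familiar device in derandomization; see Raghavan~\cite{Raghavan} and Young~\cite{Young}.

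\begin{lemma}\label{lem:near}
If $n$ is sufficiently large, then every oriented graph $G$ on $n$ vertices with $\delta(G)\ge 11n/12+n^{3/4}/2$ has a tiling that covers all but at most $n^{2/3}$ vertices.
\end{lemma}

\begin{proof}
Let $V:=V(G)$ and $\lambda:=n^{1/3}$. For $v\in V$ and nonempty $R\subseteq V$, define
\[
d_v(R):=\frac{|N(v)\cap R|}{|R|},\qquad
p_v(R):=e^{\lambda(11/12-d_v(R))},\qquad
\Phi(R):=\sum_{v\in V}p_v(R).
\]
The degree condition gives $\Phi(V)\le n\exp(-n^{1/12}/2)\le e^{-50}$.

\begin{claim}\label{cl:step}
If $\Phi(R)\le1$ and $m:=|R|>\lambda^2$, then $G[R]$ contains a copy $F$ of $\TT{4}$ with $\Phi(R\setminus F)\le e^{25\lambda^2/m^2}\,\Phi(R)$.
\end{claim}

\begin{proof}
Write $p_v:=p_v(R)$. Each $p_v$ is at most $1$, so $\delta(G[R])\ge 11m/12$. Give each $u\in R$ the weight $w(u):=\sum_{v\in N(u)}p_v$, so that $w(S)=\sum_{v\in V}p_v|N(v)\cap S|$ for all $S\subseteq R$. By Corollary~\ref{cor:light}, $G[R]$ contains a copy $F$ of $\TT{4}$ with $w(F)\le 4w(R)/m$. Put
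\[
\Delta_v:=d_v(R)-d_v(R\setminus F)=\frac{|N(v)\cap F|-4d_v(R)}{m-4}.
\]
Then
\[
\sum_{v\in V}p_v\Delta_v=\frac{w(F)-4w(R)/m}{m-4}\le0
\qquad\text{and}\qquad
|\Delta_v|\le\frac4{m-4}\le\frac5m\le\frac1\lambda .
\]
Since $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
\[
\Phi(R\setminus F)=\sum_{v\in V}p_ve^{\lambda\Delta_v}
\le\sum_{v\in V}p_v\left(1+\lambda\Delta_v+\lambda^2\Delta_v^2\right)
\le\left(1+\frac{25\lambda^2}{m^2}\right)\Phi(R).\qedhere
\]
\end{proof}

Starting from $R=V$, repeatedly remove the copy given by Claim~\ref{cl:step}. The values of $m$ that occur are distinct integers greater than $\lambda^2$, and $\sum_{m>\lambda^2}m^{-2}\le2\lambda^{-2}$. Hence $\Phi(R)\le e^{50}\Phi(V)\le1$ at every stage, and the process continues until $|R|\le\lambda^2=n^{2/3}$.
\end{proof}

\section{Labelings and the absorbing method}\label{sec:abs}

The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We construct absorbers from the integer lattice generated by the tiles. The role of such lattices was developed by Keevash and Mycroft~\cite{KM} and by Han~\cite{Han}, and our use of blow-ups is close in spirit to the general framework of Lang~\cite{Lang}. What is particular to our problem is the following lemma.

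\subsection{Labelings with constant sum}

\begin{lemma}\label{lem:constant}
Let $k\ge2$, let $T$ be a tournament on $3\cdot2^{k-2}$ vertices, and let $\phi$ be a map from $V(T)$ to an abelian group. If $\phi$ has the same sum $\sigma$ on every copy of $\TT{k}$ in $T$, then $\phi$ is constant.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=2$ and $V(T)=\{x,y,z\}$, then $\phi(x)=\sigma-\phi(z)=\phi(y)$, and likewise for the other pairs.

Let $k\ge3$ and $m:=3\cdot2^{k-3}$, so that $T$ has $2m$ vertices. By Fact~\ref{fact:ramsey}, every $m$-set contains a $\TT{k-1}$. For each vertex $v$, choose an $m$-set $S_v$ inside $N^+(v)$ or inside $N^-(v)$. Every copy of $\TT{k-1}$ in $S_v$ has sum $\sigma-\phi(v)$. By induction $\phi$ takes a single value $c_v$ on $S_v$, and so
\[
\phi(v)=\sigma-(k-1)c_v .
\]
If all the $c_v$ are equal, we are done.

Suppose instead that $c_x\ne c_y$. Then $X:=S_x$ and $Y:=S_y$ partition $V(T)$, and they are the only $m$-sets on which $\phi$ is constant. Since $v\notin S_v$, we have $S_v=Y$ for all $v\in X$ and $S_v=X$ for all $v\in Y$. Thus any two edges between $X$ and $Y$ that share a vertex go in the same direction, and hence all edges between $X$ and $Y$ do. So there is a copy of $\TT{k}$ with exactly one vertex in $Y$, and another with exactly two. This gives
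\[
(k-1)c_x+c_y=\sigma=(k-2)c_x+2c_y,
\]
and so $c_x=c_y$, a contradiction.
\end{proof}

A \emph{blow-up} of a tournament $T$ is obtained by replacing its vertices by disjoint sets, called \emph{classes}, and each edge $i\to j$ by all edges from class $i$ to class $j$.

\begin{corollary}\label{cor:flexible}
Every tournament $T$ on $12$ vertices has a blow-up $T^*$, with at least four vertices in each class, such that $T^*$ has a perfect tiling and so does $T^*-U$ for every set $U$ of $12$ vertices of $T^*$.
\end{corollary}

\begin{proof}
Let $\mathcal F$ be the set of copies of $\TT{4}$ in $T$. By Fact~\ref{fact:ramsey}, these copies cover $V(T)$. Let $\Lambda$ be the subgroup of $\mathbb Z^{V(T)}$ generated by the indicator vectors $\one_F$ with $F\in\mathcal F$. The map $v\mapsto\one_{\{v\}}+\Lambda$ into $\mathbb Z^{V(T)}/\Lambda$ has sum zero on each $F\in\mathcal F$, so by Lemma~\ref{lem:constant} all unit vectors are congruent modulo $\Lambda$. Therefore every integer vector with coordinate sum $12$ is congruent to $3\cdot\one_F$, for any $F\in\mathcal F$, and so lies in $\Lambda$.

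For each of the finitely many nonnegative integer vectors $\mathbf u$ with coordinate sum $12$, fix an expression $\mathbf u=\sum_{F\in\mathcal F}a_F(\mathbf u)\one_F$ with integer coefficients. Choose an integer $K\ge4$ larger than all these coefficients, and let $T^*$ be the blow-up whose vector of class sizes is $\sum_{F\in\mathcal F}K\one_F$. If $\mathbf u$ counts the vertices of $U$ in each class, then $T^*-U$ has class sizes $\sum_{F\in\mathcal F}(K-a_F(\mathbf u))\one_F$. Both vectors are nonnegative integer combinations of the $\one_F$. Taking the indicated number of disjoint copies of each $F$ gives the perfect tilings.
\end{proof}

\subsection{Absorbing}

\begin{lemma}\label{lem:absorb}
If $n$ is sufficiently large, then every oriented graph $G$ on $n$ vertices with $\delta(G)\ge 11n/12$ has a set $A$ of at most $(\ln n)^2$ vertices such that $G[A]$ has a perfect tiling, and so does $G[A\cup Q]$ for every $4$-set $Q\subseteq V(G)\setminus A$.
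\end{lemma}

\begin{proof}
For each of the $2^{66}$ tournaments $T$ on $\{1,\dots,12\}$, fix $T^*$ as in Corollary~\ref{cor:flexible}. Let $s$ be the largest class size in any of them. An \emph{array} is a $12\times s$ matrix of vertices of $G$, not necessarily distinct. It is a \emph{$T$-array} if, whenever $i\to j$ in $T$, every entry of row $i$ sends an edge to every entry of row $j$. An array \emph{serves} a $4$-set $Q$ if it is a $T$-array for some $T$ and all entries of its first seven rows are common neighbors of $Q$.

\begin{claim}\label{cl:serve}
There is an absolute constant $\eta>0$ such that, for every $4$-set $Q$, a uniformly random array serves $Q$ with probability at least $\eta$.
\end{claim}

\begin{proof}
Choose $v_1,\dots,v_{12}$ in turn so that $v_i$ is adjacent to all earlier vertices and, if $i\le7$, to all of $Q$. Each step asks for a common neighbor of at most $11$ vertices, so by Fact~\ref{fact:common} there are at least $(n/12)^{12}$ such sequences. Put $\rho:=2^{-66}12^{-12}$. By the pigeonhole principle, some set $E$ of at least $\rho n^{12}$ of these sequences all induce the same labeled tournament. An array serves $Q$ provided that every choice of one entry from each row belongs to $E$.

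We bound the probability of this by the usual convexity argument (compare~\cite{Erdos}). Let $\rho_i$ be the corresponding probability when the first $i$ rows have $s$ random entries and the other rows have just one, so $\rho_0\ge\rho$. Given all rows except row $i$, let $\xi$ be the proportion of vertices which, placed in row $i$, complete every choice from the other rows to a member of $E$. Then $\rho_i=\mathbb E[\xi^s]\ge(\mathbb E[\xi])^s=\rho_{i-1}^s$. Hence $\rho_{12}\ge\rho^{s^{12}}=:\eta$.
\end{proof}

Choose $r:=\lceil5\eta^{-1}\ln n\rceil$ random arrays independently. The probability that some $4$-set is served by none of them is at most $n^4e^{-\eta r}\le1/n$. The probability that two of their $12sr$ entries coincide is at most $(12sr)^2/n$. So we may fix an outcome in which neither happens. From each chosen array that is a $T$-array for some $T$, take a copy of $T^*$ whose $i$th class lies in row $i$ for each $i$. Let $A$ be the union of these disjoint copies. Then $|A|\le12sr\le(\ln n)^2$ and $G[A]$ has a perfect tiling.

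Let $Q\subseteq V(G)\setminus A$ be a $4$-set, and let $B$ be the copy taken from an array that serves $Q$. Give each $q\in Q$ one vertex from each of the first seven classes of $B$, using different vertices for different $q$. Together with $q$ these form a tournament on eight vertices, which by Fact~\ref{fact:ramsey} contains a $\TT{4}$ through $q$. The four resulting copies of $\TT{4}$ are disjoint, and they cover $Q$ and exactly $12$ vertices of $B$. By Corollary~\ref{cor:flexible}, the rest of $B$ has a perfect tiling, as does each of the other copies making up $A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The second statement is Example~\ref{ex:lower}. For the first, let $n$ be large, and put $G_0:=G$ and $\ell:=\lfloor n^{2/3}\rfloor$. For $i=1,\dots,\ell$, apply Lemma~\ref{lem:absorb} to $G_{i-1}$ to obtain a set $A_i$, and let $G_i:=G_{i-1}-A_i$. This is possible because we never delete more than $\ell(\ln n)^2\le n^{3/4}/2$ vertices, so every $G_i$ has at least $n/2$ vertices and
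\[
\delta(G_i)\ge\frac{11n}{12}+\frac{n^{3/4}}2\ge\frac{11|V(G_i)|}{12}+\frac{|V(G_i)|^{3/4}}2 .
\]
By Lemma~\ref{lem:near}, $G_\ell$ has a tiling whose set $W$ of uncovered vertices has size at most $\ell$. Since $n$ and all the $|A_i|$ are divisible by $4$, we can split $W$ into $4$-sets $Q_1,\dots,Q_j$ with $j\le\ell$. Adding perfect tilings of $G[A_i\cup Q_i]$ for $i\le j$ and of $G[A_i]$ for $i>j$ gives a perfect $\TT{4}$-tiling of $G$. \qed

\section{Concluding remarks and open questions}

We have not tried to optimize the error term $n^{3/4}$. Corollary~\ref{cor:light} and Lemma~\ref{lem:absorb} both hold at degree exactly $11n/12$, which suggests that no error term is needed.

\begin{question}
For all sufficiently large $n\in4\mathbb N$, does $\delta(G)\ge11n/12$ force a perfect $\TT{4}$-tiling in an $n$-vertex oriented graph $G$?
\end{question}

Some restriction on $n$ is necessary, since there are tournaments on $12$ vertices with no perfect $\TT{4}$-tiling~\cite{DLMT}.

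Lemma~\ref{lem:constant} holds for every $k$, whereas Lemma~\ref{lem:weights} treats only $k=3$ and $k=4$. In these two cases both lemmas concern tournaments on $3\cdot2^{k-2}$ vertices. To extend the argument to larger tiles, one would like to know whether this coincidence persists.

\begin{question}
Let $k\ge5$ and $t=3\cdot2^{k-2}$. Does every tournament on $t$ vertices, with real vertex weights of total $1$, contain a copy of $\TT{k}$ of weight at most $k/t$?
\end{question}

\end{document}
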